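\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Entropy, discrepancy and the log-rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Sudakov and Tomon that an $m\times n$ binary matrix of rank $r$ has a constant submatrix of area $2^{-O(\sqrt r)}mn$. Choose probability distributions $\mu$ on the rows and $\nu$ on the columns that maximize
$$H(\mu)+H(\nu)-20\sqrt{r\cdot\mu^TM\nu},$$
where $H$ is the entropy. If at most half of the entries of $M$ are 1, the second derivative test shows that the supports of $\mu$ and $\nu$ span an all-0 submatrix. Applied to a quadratic function on the cube, the same test also proves their optimal bound on the discrepancy of low-rank matrices. Both proofs use only calculus and the singular value decomposition.
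\end{abstract}

\section{Introduction}

The log-rank conjecture of Lov\'asz and Saks \cite{LS} asks whether the deterministic communication complexity of a binary matrix of rank $r$ is at most a fixed power of $\log r$. Nisan and Wigderson \cite{NW} turned this into a question about constant submatrices. They showed that if every $m\times n$ binary matrix of rank at most $r$ has a constant submatrix of area at least $2^{-\alpha(r)}mn$, then the communication complexity is $O((\log r)^2+\sum_{i=0}^{\log_2 r}\alpha(r/2^i))$.

Lovett \cite{Lovett} proved that one can take $\alpha(r)=O(\sqrt r\log r)$, and Rothvoss \cite{Rothvoss} found a more direct proof of this. Sudakov and Tomon \cite{ST} then removed the logarithm, which gives protocols of cost $O(\sqrt r)$. The purpose of this note is to give a simple proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:logrank}
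Every $M\in\{0,1\}^{m\times n}$ of rank at most $r$ has a constant submatrix $M[X\times Y]$ with
$$|X||Y|\geq e^{-20\sqrt r}mn.$$
In particular, $|X|\geq 2^{-29\sqrt r}m$ and $|Y|\geq 2^{-29\sqrt r}n$.
\end{theorem}

Stronger bounds have been announced very recently. The report \cite{OG} lists exponents slightly below $1/2$, the exponent $1/3$ up to logarithmic factors, and protocols of cost $\exp(O((\log r)^{1-c}))$ for some $c>0$. We know these results only from the summary given there, so we have not compared their methods with ours.

Sudakov and Tomon derive their theorem from an estimate on discrepancy. Write $|M|$ for the number of 1 entries of $M$, call $p=|M|/(mn)$ its \emph{density}, and let
$$\disc(M)=\max_{X\subset[m],\,Y\subset[n]}\big||M[X\times Y]|-p|X||Y|\big|.$$
Their estimate is optimal up to a constant factor. Although we do not need it for Theorem \ref{thm:logrank}, we give a short proof of it as well.

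\begin{theorem}\label{thm:disc}
If $M\in\{0,1\}^{m\times n}$ has rank at most $r$, where $r\geq 1$, and density $p\leq 1/2$, then
$$\disc(M)\geq mn\cdot\min\left\{\frac p4,\ \frac1{128}\sqrt{\frac pr}\right\}.$$
\end{theorem}

In \cite{ST}, the discrepancy is bounded using a semidefinite relaxation, Grothendieck's inequality, an eigenvalue estimate and a separate treatment of rows and columns of large degree. The matrix is then halved repeatedly until its density is $O(1/r)$, and an argument of Gavinsky and Lovett \cite{GL} removes the remaining 1 entries. A second proof, due to Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}, covers more general matrices, and also combines a discrepancy bound with an iteration. We replace all of these steps by a single maximization, whose solution is already supported on a constant submatrix.

Two earlier ideas lie behind the function that we maximize. First, each halving in \cite{ST} lowers $\sqrt{rp}$ by at least a constant, which suggests trading this quantity against the logarithm of the area. Second, Barak, Kothari and Steurer \cite{BKS}, building on \cite{Lovett,Rothvoss}, reweight low-rank matrices and measure the cost by the loss of entropy. They obtain a matrix that is approximately of rank one. Our observation is that the second derivative test at an optimal reweighting forces the density to be exactly zero.

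Sections \ref{sec:disc} and \ref{sec:lowrank} prove Theorem \ref{thm:disc}. The whole proof of Theorem \ref{thm:logrank} is in Section \ref{sec:logrank}, which can be read on its own.

\section{Discrepancy}\label{sec:disc}

We write $J$ for the all-1 matrix, and $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms of $A$. The next lemma says that if all rectangle sums of a matrix are small, then a large submatrix has small operator norm. Statements of this type are known, and are usually deduced from the Grothendieck--Pietsch factorization, see e.g.\ \cite{LLV}. We give a direct proof.

\begin{lemma}\label{lemma:cut}
Let $A\in\mathbb R^{m\times n}$ and $D>0$, and suppose that the entries of every submatrix of $A$ have sum in $[-D,D]$. Then there are $X\subset[m]$ and $Y\subset[n]$ such that
$$|X||Y|\geq\frac34mn\qquad\text{and}\qquad\|A[X\times Y]\|\leq\frac{32D}{\sqrt{mn}}.$$
\end{lemma}

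\begin{proof}
On the cube $[-1,1]^m\times[-1,1]^n$ we have $x^TAy\leq 4D$. Indeed, a bilinear form attains its maximum at a vertex, where it is a signed sum of four submatrix sums. Let $(x,y)$ be a point of the cube maximizing
$$Q(x,y)=x^TAy-16D\left(\frac{\|x\|_2^2}{m}+\frac{\|y\|_2^2}{n}\right),$$
and set $X=\{i:|x_i|<1\}$ and $Y=\{j:|y_j|<1\}$. As $Q(x,y)\geq Q(0,0)=0$, we have
$$\left(1-\frac{|X|}m\right)+\left(1-\frac{|Y|}n\right)\leq\frac{\|x\|_2^2}{m}+\frac{\|y\|_2^2}{n}\leq\frac14,$$
and so $|X||Y|\geq\frac34mn$.

Now let $f$ and $g$ be vectors supported on $X$ and $Y$, with $\|f\|_2=\sqrt m$ and $\|g\|_2=\sqrt n$. The point $(x+tf,y+tg)$ lies in the cube when $|t|$ is small, so the coefficient of $t^2$ in $Q(x+tf,y+tg)$ is at most $0$. This coefficient is $f^TAg-32D$, which gives the bound on the norm.
\end{proof}

\section{Low rank matrices}\label{sec:lowrank}

The submatrix found above retains many of the 1 entries, so its Frobenius norm is large. If the rank is small, then its operator norm must be large too.

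\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $D=\disc(M)$. We may assume that $p>0$, so that $D>0$, and that $D\leq pmn/4$. Apply Lemma \ref{lemma:cut} to $A=M-pJ$, and let $B=A[X\times Y]$. Then
$$|M[X\times Y]|\geq p|X||Y|-D\geq pmn/2,$$
and each of these 1 entries contributes $(1-p)^2\geq 1/4$ to $\|B\|_F^2$. Since $\rank(B)\leq r+1\leq 2r$,
$$\frac{pmn}8\leq\|B\|_F^2\leq 2r\|B\|^2\leq\frac{2r(32D)^2}{mn}.$$
Hence $D\geq\frac{mn}{128}\sqrt{p/r}$.
\end{proof}

\section{Log-rank conjecture}\label{sec:logrank}

The entropy of a probability vector $\mu$ is $H(\mu)=-\sum_i\mu_i\ln\mu_i$, where $0\ln0=0$. It is at most the logarithm of the size of the support of $\mu$, with equality if $\mu$ is uniform.

\begin{theorem}\label{thm:zero}
If $M\in\{0,1\}^{m\times n}$ has rank at most $r$ and density $p\leq1/2$, then $M$ has an all-0 submatrix $M[X\times Y]$ with $|X||Y|\geq e^{-20\sqrt{pr}}mn$.
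\end{theorem}

\begin{proof}
We may assume that $r\geq1$. Let $K=20\sqrt r$. By compactness, there are probability vectors $\mu$ on $[m]$ and $\nu$ on $[n]$ that maximize
$$\Phi(\mu,\nu)=H(\mu)+H(\nu)-K\sqrt{\mu^TM\nu}.$$
Let $X$ and $Y$ be their supports, and let $q=\mu^TM\nu$. Comparing with the uniform distributions on $[m]$ and $[n]$, we get
$$\ln(|X||Y|)-K\sqrt q\geq\Phi(\mu,\nu)\geq\ln(mn)-K\sqrt p.$$
Thus $|X||Y|\geq e^{-K\sqrt p}mn$ and $q\leq p\leq1/2$. If $q=0$, then $M[X\times Y]$ is all-0 and we are done. So suppose that $q>0$, and discard the rows outside $X$ and the columns outside $Y$.

Expectations below are taken over independent $i\sim\mu$ and $j\sim\nu$. Write
$$M_{i,j}=q+u(i)+v(j)+N_{i,j},\qquad\text{where}\quad u(i)=\E_jM_{i,j}-q,\quad v(j)=\E_iM_{i,j}-q.$$
The functions $u$ and $v$ have mean zero, as does every row and every column of $N$. Hence the four summands are pairwise orthogonal. As $M$ is binary, this gives
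\begin{equation}\label{eq:variance}
q=\E M_{i,j}^2=q^2+\E u^2+\E v^2+\E N_{i,j}^2.
\end{equation}
We show that the last three terms are too small for this to hold.

Let $f:X\to\mathbb R$ and $g:Y\to\mathbb R$ have mean zero. For small $|t|$, the weights $\mu_i(1+tf(i))$ and $\nu_j(1+tg(j))$ are again probability vectors. Their entropies have second derivatives $-\E f^2$ and $-\E g^2$ at $t=0$. The weighted average of $M$ becomes $q+at+bt^2$, where
$$a=\E[uf]+\E[vg]\qquad\text{and}\qquad b=\E[N_{i,j}f(i)g(j)].$$
The second derivative of $\Phi$ at $t=0$ is at most $0$ by maximality, that is,
\begin{equation}\label{eq:test}
\frac{Ka^2}{4q^{3/2}}-\frac{Kb}{\sqrt q}\leq\E f^2+\E g^2.
\end{equation}

First, take $(f,g)=(u,0)$. Then $a=\E u^2$ and $b=0$, so $\E u^2\leq4q^{3/2}/K$. By symmetry, $\E v^2\leq4q^{3/2}/K$.

Next, note that $N=(I-\mathbf 1\mu^T)M(I-\nu\mathbf 1^T)$ has rank at most $r$. Its singular value decomposition is therefore
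$$N_{i,j}=\sum_{k=1}^s\sigma_kf_k(i)g_k(j),$$
where $s\leq r$, $\sigma_k>0$, and the $f_k$ and the $g_k$ are orthonormal in $L^2(\mu)$ and $L^2(\nu)$, respectively. Each $f_k$ is a linear combination of columns of $N$, and each $g_k$ of rows, so they have mean zero. Taking $(f,g)=(f_k,-g_k)$ in \eqref{eq:test}, we have $b=-\sigma_k$, and so $\sigma_k\leq2\sqrt q/K$. Hence $\E N_{i,j}^2=\sum_k\sigma_k^2\leq4rq/K^2$.

Substituting these bounds into \eqref{eq:variance} and dividing by $q$ yields
$$1\leq q+\frac{8\sqrt q}K+\frac{4r}{K^2}\leq\frac12+\frac25+\frac1{100}<1,$$
a contradiction.
\end{proof}

The proof uses only that $M_{i,j}^2\geq M_{i,j}\geq0$, with the first equality in \eqref{eq:variance} replaced by $\leq$. So Theorem \ref{thm:zero} holds for all matrices with entries in $\{0\}\cup[1,\infty)$, where $p$ now denotes the average entry. This recovers Theorem 1.12 of \cite{HMST}, whose bound is $2^{-O(\log r+\sqrt{pr})}$, without the term $\log r$.

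It remains to pass to the complement when the density exceeds $1/2$.

\begin{proof}[Proof of Theorem \ref{thm:logrank}]
The case $r=0$ is trivial, so let $r\geq1$. Let $J$ be the all-1 matrix. One of $M$ and $J-M$ has density at most $1/2$, and both have rank at most $r+1\leq2r$. By Theorem \ref{thm:zero}, that matrix has an all-0 submatrix on some $X\times Y$ with $|X||Y|\geq e^{-20\sqrt r}mn$, and $M$ is constant on $X\times Y$. The bounds on $|X|$ and $|Y|$ follow because $|Y|\leq n$, $|X|\leq m$ and $e^{20}<2^{29}$.
\end{proof}

\end{document}
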